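\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\rv}{\rho_{\rm vac}}
\newcommand{\rL}{\rho_\Lambda}
\newcommand{\rp}{\rho_{\rm phys}}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\Hone}{{}^{(1)}\!H}

\begin{document}

\begin{center}
{\bf\Large Running Vacuum in an arbitrary quantum field theory:\\[1mm] exact running law, $H^4$-inflation and its exit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{quotation}
\noindent{\large\it\underline{Abstract}}.
\begin{small}
The running vacuum model (RVM) attributes inflation and dark energy to the dependence of the vacuum energy density on the Hubble rate $H$. Its derivation from quantum field theory (QFT) uses free fields and sets the renormalization scale equal to $H$. We remove both restrictions. For any matter theory obeying the standard requirements of covariance, unitarity, clustering and renormalizability, at any coupling, we derive the exact law $\delta\rho=3\nu\,\delta H^2/(8\pi G_N)$ for small departures from de Sitter space. Here $\nu$ is a renormalization group invariant function with a positive spectral representation, and this positivity fixes the dynamics. A theory with an ultraviolet fixed point and a small positive cosmological term has a dark energy vacuum and an $H^4$-inflationary one. We show that if the first is stable, the second has exactly one growing homogeneous mode. The mode is real, and we bound its rate from both sides. It is enough that the theory contain a massive fermion or an asymptotically free gauge field; neither an inflaton nor a fundamental $R^2$ term is required. For the non-minimally coupled scalar of the RVM, the $H^2$ and $H^4$ terms produced by the scale setting cancel against the running of $G$. A different inflationary solution exists at large negative $\xi$, far below the Planck scale, and at leading order in $1/|\xi|$ we prove that it evolves into the dark energy vacuum. The late-time running due to heavy fields is too small to be observed.
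\end{small}
\end{quotation}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Since Zeldovich related the cosmological term to the zero-point fluctuations of matter \cite{Zeldovich}, two questions have accompanied the vacuum energy density (VED). One concerns its size. This is the cosmological constant problem \cite{Weinberg}, about which we have nothing to add. The other is whether it changes as the universe expands, and whether the change is large enough for the same vacuum to drive both inflation and the present acceleration. Quantum field theory (QFT) in curved spacetime ought to be able to answer the second question.

The running vacuum model (RVM) proposes an answer. It was first explored phenomenologically \cite{Lima}, then based on an off-shell version of adiabatic renormalization \cite{MPS1,MPS2,MPS3,H4,dS}, and has recently been reviewed by Sol\`a Peracaula \cite{Review}. One quantizes a free scalar of mass $m$ and curvature coupling $\xi$, renormalizes its energy-momentum tensor (EMT) at a scale $M$, and puts $M=H$. With $\bxi\equiv\xi-1/6$, the outcome is essentially
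\begin{equation}\label{eq:RVM}
\rv(H)\simeq\rv^0+\frac{3\nu_{\rm eff}}{8\pi G_N}\,(H^2-H_0^2)+\frac{3\bxi}{16\pi^2}\,H^4\,,
\end{equation}
where $\nu_{\rm eff}\simeq\epsilon\ln(m^2/H_0^2)$ and $\epsilon=\bxi m^2/(2\pi\mpl^2)$. The $H^2$ term is read as dynamical dark energy. The $H^4$ term supports inflation at $H_I=\sqrt{2\pi/\bxi}\;\mpl$, and the departure from it grows as $\delta H\propto a^4$.

Three things limit this result. The fields are free, whereas a Grand Unified Theory (GUT) is interacting. The running depends on the choice $M=H$. Finally, the exit is obtained by holding $G$ fixed and letting the vacuum feed a radiation fluid, and not by computing how the quantum state reacts when $H$ changes.

Outside the RVM, that reaction has been computed for particular kinds of matter. For conformal fields, the trace anomaly sustains a de Sitter solution whose stability is decided by the $R^2$ coupling \cite{Starobinsky,Vilenkin,HHR}. Its perturbations are known in great detail \cite{AMM,Froeb,Chesler,GKNN}, and masses have been included approximately \cite{Tempered}. Free scalars have been treated in the weakly and strongly non-conformal limits \cite{PRV}. Gottschalk, Rothe and Siemssen listed the de Sitter solutions for a free scalar, and asked whether an inflationary one is unstable and connected to a late one \cite{GRS}. Ghosh, Kiritsis, Nitti and Witkowski found two de Sitter branches for strongly coupled holographic flows, and left their stability open \cite{GKNW}. We know of no earlier result on this question for a general interacting theory.

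We give one here. The main results are the following.
\begin{itemize}
\item For an arbitrary QFT, the response of the VED to small changes of $H$ is determined by one renormalization group (RG) invariant function. It is fixed by the static de Sitter energy, one constant, and a positive spectral measure (Result I).
\item Positivity determines the growing homogeneous modes completely (Result II). In particular, the stability of the dark energy vacuum forces $H^4$-inflation to have exactly one exit mode (Result III).
\item In the scalar theory of \cite{Review}, a sub-Planckian inflationary solution exists for large negative $\xi$. At leading order in $1/|\xi|$ it evolves nonlinearly into the dark energy vacuum (Result IV).
\end{itemize}
One part of the RVM picture does not survive. Heavy fields do not produce an observable $\nu_{\rm eff}$.

Our tools are not new. Spectral representations of the EMT have long been used for induced gravitational couplings \cite{Adler,Zee,Anselmi,Mottola} and for the stability of flat space \cite{Horowitz,AMMflat}. Together with Ward identities, they have been applied to RG flows on spaces of constant curvature \cite{ForteLatorre,OsbornShore,Loparco}. What we add is their combination into a description of the de Sitter dynamics that holds for all theories at once.

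The paper proceeds as follows. Sec.~\ref{sec:framework} puts the field equations in RG-invariant form and re-examines Eq.~\eqref{eq:RVM}. Sec.~\ref{sec:spectral} derives the running law and its analytic properties. Sec.~\ref{sec:inflation} treats inflation and Sec.~\ref{sec:today} the present universe. Sec.~\ref{sec:discussion} collects what has and has not been shown. Two appendices check the general formulas on free and on interacting fields. We set $\hbar=c=1$.

\section{Running vacuum framework: RG-invariant formulation}\label{sec:framework}

\subsection{Semiclassical field equations}

Matter is quantized and the metric is classical.\footnote{We use the conventions of \cite{Review}: signature $(-,+,+,+)$, flat FLRW metric $ds^2=a^2(\tau)\eta_{\mu\nu}dx^\mu dx^\nu$, and $R=12H^2+6\dot H$. Dots are cosmic time derivatives. Also $G_N=1/\mpl^2$, $\cM^2(M)=1/(8\pi G(M))$, and $\Hone_{\mu\nu}$ is the metric variation of $\int\sqrt{-g}\,R^2$, with trace $6\Box R$.} We collect all the terms of the renormalized Einstein equations in a single tensor,
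\begin{equation}\label{eq:E}
E_{\mu\nu}\equiv\langle T_{\mu\nu}\rangle_{\rm ren}(M)-\cM^2(M)\,G_{\mu\nu}-\rL(M)\,g_{\mu\nu}-\alpha(M)\,\Hone_{\mu\nu}\,.
\end{equation}
It is the variation of the full effective action. It is therefore conserved and independent of $M$, whether or not the metric solves the field equations. We need its trace and its energy component,
\begin{equation}\label{eq:F}
E\equiv g^{\mu\nu}E_{\mu\nu}\,,\qquad
\cF\equiv-\frac{E_{00}}{a^2}=3\cM^2(M)H^2+\alpha(M)\frac{\Hone_{00}}{a^2}-\rv(M)\,,
\end{equation}
where $\rv(M)=\rL(M)+\langle T_{00}\rangle_{\rm ren}(M)/a^2$ is the VED of \cite{Review}. Conservation gives
\begin{equation}\label{eq:cons}
\dot\cF+4H\cF=HE\,.
\end{equation}
The Friedmann equation is $\cF=\rho_m$, where $\rho_m$ is the density of any additional conserved matter.

In the invariant vacuum of de Sitter space, $\cF$ is an ordinary function $\cF(H^2)$, and $E=4\cF$. Its behavior at low curvature defines the measured constants:
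\begin{equation}\label{eq:lowH}
\cF(H^2)=-\rho^0+\frac{3H^2}{8\pi G_N}+o(H^2)\,.
\end{equation}
An observer who uses the ordinary Friedmann equation with this $G_N$ assigns to the vacuum the density
\begin{equation}\label{eq:rphys}
\rp\equiv\frac{3H^2}{8\pi G_N}-\cF\,.
\end{equation}
This is the RG-invariant quantity whose running we shall compute.

\subsection{What the scale setting $M=H$ contributes}\label{sec:cancel}

For the free scalar, the off-shell subtraction gives \cite{MPS2,Review}
\begin{equation}\label{eq:shift}
\langle T_{\mu\nu}\rangle_{\rm ren}(M)=\langle T_{\mu\nu}\rangle_{\rm ren}(m)+\delta\rL\,g_{\mu\nu}+\delta\cM^2\,G_{\mu\nu}+\delta\alpha\,\Hone_{\mu\nu}\,.
\end{equation}
Each $\delta$ denotes the change of a coupling between the scales $m$ and $M$. In particular,
\begin{equation}\label{eq:deltas}
\delta\cM^2=\frac{\bxi}{16\pi^2}\left(M^2-m^2+m^2\ln\frac{m^2}{M^2}\right),\qquad
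\delta\alpha=\frac{\bxi^2}{32\pi^2}\ln\frac{m^2}{M^2}\,.
\end{equation}
It follows that
\begin{equation}
\rv(M)=\rv(m)+3\,\delta\cM^2H^2+\delta\alpha\,\Hone_{00}/a^2\,.
\end{equation}
At $M=H$, the second term supplies both the $H^2$ and the $H^4$ terms of \eqref{eq:RVM}. But the same expression $3\,\delta\cM^2H^2$ is contained in the first term of \eqref{eq:F}, with the opposite sign. The two cancel at every instant, for any choice of $M(t)$.

The running of $G$ is dropped in the treatment of inflation in Sec.~4.1 of \cite{Review}, because it is logarithmic at low energy. During inflation it is not small. At $H^2=2\pi\mpl^2/\bxi\gg m^2$, Eq.~\eqref{eq:deltas} gives $\delta\cM^2\simeq\mpl^2/8\pi$, so $G$ has changed by a factor of two.

The cancellation is an instance of the RG invariance established in Sec.~3.1 of \cite{Review}. Related general arguments about decoupling and scale setting appear in \cite{Gorbar,Foot}. What remains in de Sitter space is
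\begin{equation}
\cF=\frac{3H^2}{8\pi G_N}-\rho^0-\rho_{\rm BD}\,,
\end{equation}
with $G_N=G(m)$, $\rho^0=\rL(m)$, and the Bunch--Davies density \cite{BD}
\begin{equation}\label{eq:BD}
\begin{split}
64\pi^2\rho_{\rm BD}={}&m^2(m^2+12\bxi H^2)\left[\psi\left(\tfrac32+\varsigma\right)+\psi\left(\tfrac32-\varsigma\right)-\ln\frac{m^2}{H^2}\right]\\
&-\left(12\bxi+\tfrac23\right)m^2H^2+\left(\tfrac1{15}-72\bxi^2\right)H^4\,.
\end{split}
\end{equation}
Here $\varsigma^2=9/4-12\xi-m^2/H^2$. For $\xi>0$ and $H\gg m$, the coefficient of $H^4$ is $(1-1080\bxi^2)/(960\pi^2)$, which is positive only if $|\bxi|<1/\sqrt{1080}\simeq0.03$. A true $H^4$ term thus exists, but it is not the one in \eqref{eq:RVM}. To find out whether the inflation it supports can end, we have to let $H$ vary.

\section{Spectral approach to the running vacuum}\label{sec:spectral}

\subsection{The class of matter theories}\label{sec:assume}

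From here on the matter theory is arbitrary. It may contain fields of different spins and may be strongly coupled. Let $\Theta$ be the trace of its EMT operator. We assume the following.

\medskip
\noindent{\bf (A) Covariance.} The theory is local and generally covariant. For the values of $H$ considered, it has a de Sitter invariant vacuum obtained by continuation from the four-sphere of radius $1/H$. Expectation values are differentiable in the metric. The retarded response is given by the Kubo formula, with the same contact terms as on the sphere.

\medskip
\noindent{\bf (B) Unitarity and clustering.} At separated points,
\begin{equation}\label{eq:KL}
\langle\Theta(x)\Theta(y)\rangle_c=\int_{s_0}^\infty d\varrho(s)\,D_s(x,y)\,,\qquad d\varrho\ge0\,,\quad s_0>0\,,
\end{equation}
where $D_s$ is the two-point function of a free scalar obeying $(\Box-s)\phi=0$.

\medskip
\noindent{\bf (C) Renormalizability.} The integral $\int d\varrho/s^4$ converges, and contact terms carry at most four derivatives. The leading short-distance behavior of the correlator, contact terms included, does not depend on $H$.

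\medskip
Eq.~\eqref{eq:KL} is the K\"all\'en--Lehmann representation of de Sitter space, whose positivity follows from unitarity \cite{BrosMoschella,HollandsKL,LPVS}. The range $s\ge9H^2/4$ is the principal series and $0<s<9H^2/4$ is the complementary series. The condition $s_0>0$ says that correlations of $\Theta$ decay exponentially in time. It does not require a mass gap in flat space. For massive scalars, this decay and the continuation from the sphere have been established to all orders in the coupling \cite{MM,HollandsNH,HMM}. Assumption (C) is generous, since $\Theta$ has dimension at most four and so $d\varrho\lesssim s^2ds$ up to logarithms.

\subsection{Linear response and Ward identities}

Consider a Weyl perturbation $g_{\mu\nu}\to e^{2\sigma}g_{\mu\nu}$ of the sphere. The Euclidean matter action changes by $-\int\sigma\Theta$, so
\begin{equation}
\delta E(x)=\int_y\langle\Theta(x)\Theta(y)\rangle_c\,\sigma(y)+\text{contact terms}\,.
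\end{equation}
We include the geometric terms of \eqref{eq:E} among the contact terms. Take $\sigma$ to be a spherical harmonic of degree $L$, so that $-\nabla^2\sigma=z\sigma$ with $z=H^2L(L+3)$. The propagator $D_s$ then acts as $1/(s+z)$. Subtracting the first three terms of its expansion in $z$, we find $\delta E=\Pi(z)\sigma$ with
\begin{equation}\label{eq:Pi}
\Pi(z)=P(z)-z^3\int\frac{d\varrho(s)}{s^3(s+z)}\,.
\end{equation}
By (C) the integral converges and $P$ is a real polynomial of degree at most two. In Lorentzian signature the same formula holds with $z\to-\Box$ and retarded boundary conditions, because the commutator of $\Theta$ has the same weight $d\varrho$.

Two Ward identities fix two of the three coefficients of $P$. The first concerns $L=1$. Such a $\sigma$ is the divergence of a conformal Killing vector, so the perturbation is a diffeomorphism. Since $E$ is a constant scalar on the sphere, it does not change:
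\begin{equation}\label{eq:W1}
\Pi(4H^2)=0\,.
\end{equation}
To use this, we write
\begin{equation}
\frac{z^3}{s^3(s+z)}=\frac{(z-4H^2)\,z^2}{s^2(s+4H^2)(s+z)}+\frac{4H^2z^2}{s^3(s+4H^2)}\,.
\end{equation}
The last term is integrable against $d\varrho$ and can be moved into $P$. By \eqref{eq:W1}, the new polynomial is divisible by $z-4H^2$. Hence $\Pi(z)=6(z-4H^2)\Phi(z)$, where
\begin{equation}\label{eq:Phi}
\boxed{\;\Phi(z)=\Phi_0+\Phi_1z-z^2\int_{s_0}^\infty\frac{d\varpi(s)}{s+z}\,,\qquad
d\varpi\equiv\frac{d\varrho(s)}{6s^2(s+4H^2)}\ge0\,.\;}
\end{equation}
The curvature perturbation is $\delta R=6(z-4H^2)\sigma$, so that
\begin{equation}\label{eq:dE}
\delta E=\Phi(-\Box)\,\delta R\,.
\end{equation}

The second identity concerns $L=0$. A constant $\sigma$ only changes the radius of the sphere. In this case $\delta E=4\cF'(H^2)\,\delta H^2$ and $\delta R=12\,\delta H^2$, which gives
\begin{equation}\label{eq:Phi0}
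\Phi_0=\frac13\,\frac{d\cF}{dH^2}=\frac1{8\pi G_N}-\frac13\,\frac{d\rp}{dH^2}\,.
\end{equation}

Only $\Phi_1$ is left. It is the effective $R^2$ coupling at curvature $H$; without quantum matter, \eqref{eq:E} gives $\Phi=\cM^2+6\alpha z$. It is convenient to introduce also its short-distance counterpart,
\begin{equation}\label{eq:b}
b\equiv\lim_{z\to+\infty}\frac{\Phi(z)}{z}=\Phi_1-\int d\varpi\ \in[-\infty,\infty)\,.
\end{equation}
By (C), $b$ is the same for all $H$. The equation $b=0$ is the scheme-independent way of saying that the theory has no fundamental $R^2$ term.

\subsection{The exact running law}

Every small change of $H(t)$ in a flat FLRW metric is a Weyl perturbation, so \eqref{eq:dE} applies to it. We take the field to be in its vacuum in the remote past. On a mode $\delta H^2\propto a^\gamma$, the operator $-\Box=\partial_t^2+3H\partial_t$ has the value
\begin{equation}\label{eq:zgamma}
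z=H^2\gamma(\gamma+3)\,.
\end{equation}
The retarded integrals converge for ${\rm Re}\,\gamma\ge0$ because $s_0>0$. For such a mode, $\delta R=12\,\delta H^2+6\,\delta\dot H=3(\gamma+4)\,\delta H^2$. The linearized form of \eqref{eq:cons} is $(\gamma+4)\,\delta\cF=\delta E$, since $E=4\cF$ on the background. The factor $\gamma+4$ cancels, leaving
\begin{equation}\label{eq:dF}
\delta\cF=3\,\Phi(z)\,\delta H^2\,.
\end{equation}
General histories follow by superposition. Recalling \eqref{eq:rphys}, we have obtained the following.

\begin{quote}
{\bf Result I.} {\it In any theory obeying {\rm(A)--(C)}, and to first order in the departure from de Sitter space,
\begin{equation}\label{eq:law}
\delta\rp=\frac{3}{8\pi G_N}\,\nu(-\Box)\,\delta H^2\,,\qquad\nu(z)=1-8\pi G_N\,\Phi(z)\,,
\end{equation}
with $\Phi$ given by \eqref{eq:Phi} and \eqref{eq:Phi0}.}
\end{quote}

This has the canonical RVM form. However, it is exact in the masses, couplings and time derivatives, and it contains no renormalization scale. The constant $\nu_{\rm eff}$ has become a retarded operator.

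\subsection{Zeros of the response function}\label{sec:zeros}

By \eqref{eq:dF}, the free modes around a de Sitter solution are the zeros of $\Phi$. If ${\rm Re}\,\gamma\ge0$, then ${\rm Im}\,z=H^2\,{\rm Im}\gamma\,(2{\rm Re}\,\gamma+3)$ vanishes only for real $\gamma$. Modes that do not decay therefore correspond either to non-real $z$ or to $z\ge0$.

Suppose that $\Phi_c\equiv\Phi(z_c)>0$ at some $z_c>0$. This says that the effective gravitational coupling is positive at some frequency, which we may think of as the upper end of the range where the theory is used. Eliminating $\Phi_1$ in favor of $\Phi_c$ in \eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:key}
\frac{\Phi(z)}{z_c-z}=\frac{\Phi_0}{z_c}+\frac{\Phi_c}{z_c}\,\frac{z}{z_c-z}+\int\frac{s\,d\varpi(s)}{s+z_c}\,\frac{z}{s+z}\,.
\end{equation}
The imaginary part of the right-hand side is
\begin{equation}
{\rm Im}\,z\left[\frac{\Phi_c}{|z_c-z|^2}+\int\frac{s^2\,d\varpi(s)}{(s+z_c)\,|s+z|^2}\right].
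\end{equation}
The bracket is strictly positive, so $\Phi$ has no zeros off the real axis.

For real $z\in[0,z_c)$, the same bracket is the derivative of \eqref{eq:key}. That function therefore rises strictly from $\Phi_0/z_c$ to $+\infty$. It has one simple zero if $\Phi_0<0$ and none if $\Phi_0>0$.

For $z>z_c$ we use concavity:
\begin{equation}\label{eq:concave}
\Phi''(z)=-2\int\frac{s^2\,d\varpi(s)}{(s+z)^3}\le0\,.
\end{equation}
Thus $\Phi'$ decreases towards $b$. If $b\ge0$, then $\Phi$ stays positive beyond $z_c$. If $b<0$, it crosses zero exactly once (q.e.d.).

\begin{quote}
{\bf Result II.} {\it Let $\Phi(z_c)>0$ for some $z_c>0$, and $\Phi_0\ne0$. Then every oscillating mode is damped. In $0\le z\le z_c$ there is no mode if $\Phi_0>0$, and exactly one, which is simple, if $\Phi_0<0$. Above $z_c$ there is no mode if $b\ge0$, and exactly one if $b<0$.}
\end{quote}

By \eqref{eq:Phi0}, the stability of a solution below $z_c$ is decided by a static quantity, namely whether $d\rp/dH^2$ is below or above $3/(8\pi G_N)$. In local $f(R)$ gravity $\Phi$ is linear, and this is the known criterion \cite{MSS}. Result II shows that the memory of the quantum state cannot alter it. The extra mode for $b<0$ is the short-distance runaway familiar from flat space \cite{Horowitz}.

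\subsection{Running of Newton's $G$ and relaxation of the vacuum}\label{sec:G}

When $b\ge0$ we can say more. Eqs.~\eqref{eq:Phi} and \eqref{eq:b} give
\begin{equation}\label{eq:Bern}
\Phi(z)=\Phi_0+bz+\int d\varpi(s)\,\frac{sz}{s+z}\,.
\end{equation}
This function is nondecreasing for $z>-s_0$, and its imaginary part is nonnegative in the upper half plane. Suppose it is positive somewhere, and let $(-s_1,\infty)$ be the part of $(-s_0,\infty)$ on which $\Phi>0$.

We use the characterization of Stieltjes functions \cite[Ch.~7]{SSV}. It states that a function which is holomorphic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and has nonpositive imaginary part in the upper half plane, equals $c+\int_{[0,\infty)}d\mu(s)/(s+z)$ with $c\ge0$, $d\mu\ge0$ and $\int d\mu/(1+s)<\infty$. Applied to $1/\Phi$, after a shift of $z$, it gives
\begin{equation}\label{eq:Geff}
8\pi G_{\rm eff}(z)\equiv\frac1{\Phi(z)}=c+\int_{s_1}^\infty\frac{d\mu(s)}{s+z}\,,\qquad c\ge0\,,\quad d\mu\ge0\,.
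\end{equation}
By \eqref{eq:dF}, a small amount of matter changes the expansion rate by $\delta H^2=(8\pi/3)\,G_{\rm eff}(-\Box)\,\rho_m$. So $G_{\rm eff}$ is the physical cosmological Newton coupling, and it is a nonincreasing function of $z$.

If $\Phi_0>0$, then $s_1>0$. Choose $0<\eta<3/2$ with $H^2\eta(3-\eta)<s_1$. Under \eqref{eq:zgamma}, the half plane ${\rm Re}\,\gamma\ge-\eta$ stays at a finite distance from the cut $(-\infty,-s_1]$. There $1/\Phi$ is holomorphic and, by \eqref{eq:Geff}, grows at most like $|z|$. Take a smooth source that vanishes in the remote past and dilutes, together with its derivatives, at least as fast as $a^{-3}$. We may shift the contour of the inverse Laplace transform to ${\rm Re}\,\gamma=-\eta$, and we find $\delta H^2={\cal O}(a^{-\eta})$. The vacuum relaxes back to de Sitter space.

If $\Phi_0<0$, then $-s_1$ is the positive zero $z_*$ of $\Phi$. The measure $d\mu$ has an atom there, of weight $1/\Phi'(z_*)>0$. The growing mode thus has a positive residue, like an ordinary scalar on a hilltop. It is not a ghost.

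\section{The very early universe: inflation without inflaton and its exit}\label{sec:inflation}

\subsection{Two vacua from one function}\label{sec:two}

Consider a theory that obeys (A)--(C) for all $H$ and has the low-curvature behavior \eqref{eq:lowH}. Suppose that at large $H$ its vacuum energy approaches that of an ultraviolet conformal field theory. The latter is fixed by the trace anomaly \cite{Starobinsky,GKNW}:
\begin{equation}\label{eq:UV}
\rp(H)=\frac{3A}{8\pi^2}\,H^4+o(H^4)\,,\qquad H\to\infty\,.
\end{equation}
Here $A$ is the Euler anomaly coefficient. For a free fixed point with $n_0$ real scalars, $n_{1/2}$ Dirac fermions and $n_1$ vectors, $A=(n_0+11n_{1/2}+62n_1)/360$. It is positive in every nontrivial unitary conformal theory, because $1/3\le A/C\le31/18$, where $C>0$ normalizes the EMT two-point function \cite{HM,HLMPR}.

The function $\cF+\rho^0$ does not depend on $\rho^0$. It starts at zero, rises, and eventually tends to $-\infty$. Let $\rho^0>0$ be below its maximum and different from its critical values, which form a set of measure zero. Then $\cF$ has a finite, even number of simple zeros,
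\begin{equation}
H_1<H_2<\dots<H_{2n}\,,\qquad n\ge1\,.
\end{equation}
The slopes alternate, so $\Phi_0>0$ at the odd zeros and $\Phi_0<0$ at the even ones.

For small $\rho^0$, the lowest zero is the dark energy vacuum, $H_1^2\simeq8\pi G_N\rho^0/3$. The even zeros are supported by the running of the vacuum energy and are the inflationary solutions. When the $H^4$ term dominates, $H_I^2\simeq\pi\mpl^2/A$.

\subsection{Stability today implies exit from inflation}\label{sec:exit}

Assume that the dark energy vacuum has no growing mode. Since $\Phi_0>0$ there, $\Phi$ cannot tend to $-\infty$, and so $b\ge0$. But $b$ does not depend on $H$. Eq.~\eqref{eq:Bern} therefore holds at every $H_j$, and
\begin{equation}\label{eq:Phiinf}
\Phi(z)-\Phi_0-bz\ \longrightarrow\ \int\frac{d\varrho(s)}{6s(s+4H^2)}\qquad(z\to+\infty)\,.
\end{equation}
Hence $\Phi(+\infty)=+\infty$ if either
\begin{equation}\label{eq:cond}
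b>0\qquad\text{or}\qquad\int\frac{d\varrho(s)}{s^2}=\infty\,.
\end{equation}
In both cases a point $z_c$ exists, and Sects.~\ref{sec:zeros} and \ref{sec:G} apply (q.e.d.).

\begin{quote}
{\bf Result III.} {\it Take any theory as in Sec.~\ref{sec:two}. Its dark energy vacuum is free of growing homogeneous modes if and only if $b\ge0$. If this is so and \eqref{eq:cond} holds, then all the odd de Sitter solutions are linearly stable under FLRW perturbations, and each inflationary solution has exactly one growing mode $\delta H\propto a^\gamma$. The exponent $\gamma$ is real and positive, and the mode has positive residue.}
\end{quote}

The sign of the amplitude is set by the initial conditions. The branch with $\delta H<0$ is the exit from inflation.

The second condition in \eqref{eq:cond} is very weak. If $\Theta$ contains an operator of ultraviolet dimension $\Delta$, then $d\varrho\sim s^{\Delta-2}ds$, and the integral diverges for $\Delta\ge3$. A fermion mass term has $\Delta=3$. An asymptotically free gauge field gives $d\varrho\sim s^2ds/\ln^2s$. In both examples $\int d\varpi$ converges, so $b$ is finite and may be chosen to vanish.

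This is a real difference from the conformal case. There $d\varrho=0$, and for $b=0$ the function $\Phi$ is constant, so the inflationary solution has no exit mode. In a non-conformal theory with $\Delta\ge3$, the vacuum fluctuations supply that mode themselves. The RVM expectation that $H^4$-inflation can end without an inflaton or a fundamental $R^2$ term is correct in this sense.

The criterion also has a thermodynamic reading. Let $I(H)$ be the full Euclidean effective action on the sphere, so that $S=-I$ is the entropy of a solution \cite{GH}. The relation $\delta I=-\int\sigma E$, with volume $8\pi^2/(3H^4)$, gives $dI/dH^2=16\pi^2\cF/(3H^6)$. The stable solutions are therefore the local maxima of $-I$. Moreover, the dark energy vacuum has more entropy than the inflationary one just above it:
\begin{equation}
S(H_1)-S(H_2)=\frac{16\pi^2}{3}\int_{H_1^2}^{H_2^2}\frac{\cF\,dH^2}{H^6}>0\,.
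\end{equation}

\subsection{The rate of the exit}\label{sec:rate}

Let $z_*=H_I^2\gamma(\gamma+3)$ be the exit mode, and define $z_0\equiv|\Phi_0|/\Phi_1$. For $b\ge0$ and $z>0$, insert $s_0/(s_0+z)\le s/(s+z)\le1$ in \eqref{eq:Bern}. This gives
\begin{equation}
\frac{\Phi_1z}{1+z/s_0}\le\Phi(z)-\Phi_0\le\Phi_1z\,.
\end{equation}
Setting $z=z_*$, we find
\begin{equation}\label{eq:bounds}
\frac1{z_0}-\frac1{s_0}\ \le\ \frac1{z_*}\ \le\ \frac1{z_0}\,.
\end{equation}
Neither side can be improved among functions of the form \eqref{eq:Bern}. The right side is attained for $d\varpi=0$. The left side is attained for $b=0$ and $d\varpi$ concentrated at $s_0$, when $z_0<s_0$. A slow exit, $z_0\ll s_0$, is thus fixed by the two numbers $\Phi_0$ and $\Phi_1$, however complicated the theory is.

As an example, take a massless conformal sector with anomaly $A$. Add $N_s$ conformally coupled scalars and $N_D$ Dirac fermions, all with masses much larger than $H_I$, and set $b=0$. Then $\Phi_0=-AH_I^2/(8\pi^2)$, and Appendix~\ref{app:free} gives $\Phi_1=(N_s+6N_D)/(2880\pi^2)$. In the limit of large masses at fixed $G_N$,
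\begin{equation}\label{eq:count}
\gamma(\gamma+3)=\frac{360A}{N_s+6N_D}\,.
\end{equation}
The exponent is determined by the field content. It does not have the universal value $4$ of the phenomenological RVM solution.

The linear mode extends to all orders in its amplitude, provided the higher retarded functions converge on growing exponentials. Write $H^2=H_I^2(1+\sum_{n\ge1}c_ne^{n\gamma H_It})$. By time translation invariance, the $n$th order of $\cF=0$ reads
\begin{equation}
\Phi\big(H_I^2\,n\gamma(n\gamma+3)\big)\,c_n=\text{a polynomial in }c_1,\dots,c_{n-1}\,.
\end{equation}
For $b\ge0$ and $n\ge2$, the coefficient on the left is positive by Result II. The series is therefore uniquely fixed by $c_1$, whose magnitude only sets the origin of time. We do not claim that it converges. In the next section we follow the complete evolution in a specific model.

\subsection{A complete history for the non-minimally coupled scalar}\label{sec:model}

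We return to the free scalar of \cite{Review} and take $N$ copies of it. For $\xi\ne1/6$ it has $b=-\infty$ (Appendix~\ref{app:free}), so Result II has to be used with a finite $z_c$. We choose $\bxi<0$, the sign opposite to the one used in \eqref{eq:RVM}, and define
\begin{equation}
x=\frac{|\bxi|R}{m^2}\,,\quad K=\frac{Nm^4}{64\pi^2}\,,\quad p=\frac{2}{N|\epsilon|}\,,\quad \ell=\frac{32\pi^2\alpha(m)}{N\bxi^2}\,,\quad\lambda=\frac{\rho^0}{K}\,.
\end{equation}
We study the limit $|\bxi|\to\infty$ with $p$, $\ell$, $\lambda$ and $x<1$ fixed.

The heat kernel can be resummed so that the undifferentiated $R$ appears only through the exponential of $X=m^2+\bxi R=m^2(1-x)$ \cite{ParkerToms,JackParker}. Its leading term gives the Lagrangian $-NX^2\ln X/(64\pi^2)$. Every other term contains derivatives of $X$, or a curvature not accompanied by $\bxi$. In our limit, curvatures and squared frequencies are of order $m^2/|\bxi|$, so all those terms are suppressed by at least $1/|\bxi|$. After on-shell subtraction, the full Lagrangian at leading order is
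\begin{equation}\label{eq:f}
f(R)=K\left[-\lambda+px+\ell x^2+h(x)\right],\qquad h=-(1-x)^2\ln(1-x)-x+\tfrac32x^2\,.
\end{equation}
Resummed actions of this type have been applied to the late acceleration \cite{ParkerRaval}, and large $\xi$ has been used to induce an $R^2$ term \cite{CalmetKuntz}. Here inflation is supported by $h(x)$, since the $R^2$ term does not contribute at constant $H$. Indeed,
\begin{equation}\label{eq:Fx}
\cF=f-\tfrac12Rf_R=K\left[\tfrac12px-\lambda-q(x)\right],\qquad q=(1-x)\ln(1-x)+x-\tfrac12x^2\,.
\end{equation}
Appendix~\ref{app:free} checks this against the exact formula \eqref{eq:BD}.

We now assume
\begin{equation}\label{eq:range}
N|\epsilon|>2\,,\qquad\ell\ge1\,,\qquad0<\lambda<\max_{0<x<1}\left[\tfrac12px-q(x)\right].
\end{equation}
Since $q''=x/(1-x)$, the function $\cF$ is strictly concave on $(0,1)$. It is negative at both ends, because $q(1)=1/2$ and $p<1$, and it is positive somewhere in between. It therefore has exactly two zeros there, $x_\Lambda<x_I$.

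Next we pass to the Einstein frame \cite{fR}, with conformal factor
\begin{equation}
\Omega\equiv\frac{2f_R}{\cM^2}=\frac{p+2\ell x+2x+2(1-x)\ln(1-x)}{p}\,,\qquad\frac{d\Omega}{dx}=\frac2p\left[\ell-\ln(1-x)\right],
\end{equation}
where now $\cM^2=1/(8\pi G_N)$. The factor $\Omega$ increases for $x>1-e^\ell$ and equals $1$ at $x=0$. At $x=1-e^\ell$ we have $p\,\Omega=p+2+2\ell-2e^\ell$, which is negative for $p<1\le\ell$. Hence $\Omega$ vanishes at a unique point $x_-\in(1-e^\ell,0)$. On the interval $(x_-,1)$, both $f_R$ and $f_{RR}$ are positive.

On that interval, the metric $\tilde g=\Omega g$ and the field $\chi=\sqrt{3/2}\,\cM\ln\Omega$ obey
\begin{equation}\label{eq:EF}
\chi''+3\tilde H\chi'+\frac{dU}{d\chi}=0\,,\qquad3\cM^2\tilde H^2=\tfrac12\chi'^2+U\,.
\end{equation}
In these equations primes denote derivatives with respect to Einstein frame time, and
\begin{equation}
U=\frac{Rf_R-f}{\Omega^2}\,,\qquad\frac{dU}{dR}=\frac{2f_{RR}}{\Omega^2f_R}\,\cF\,.
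\end{equation}

The shape of $U$ follows from the sign of $\cF$. Since $f$ increases on $(x_-,0)$ and $f(0)<0$, we have $f(x_-)<0$. This has two consequences. First, $U\to+\infty$ as $x\to x_-$. Second, $\cF(x_-)=f(x_-)<0$. As $\cF$ is convex for $x<0$ and $\cF(0)<0$, it is negative on all of $[x_-,0]$. Thus $U$ falls from $+\infty$ to a minimum at $x_\Lambda$, where $U=Rf_R/(2\Omega^2)>0$, and then rises to a nondegenerate maximum at $x_I$.

The point $x_I$ is a saddle of the planar system \eqref{eq:EF}, and one branch of its unstable curve leaves towards smaller $x$. Along that branch, the energy $e=\chi'^2/2+U$ obeys $e'=-3\tilde H\chi'^2$, so $e<U(x_I)$ at all finite times. The orbit can neither return to $x_I$ nor approach $x_-$, and it stays in a compact set. By LaSalle's invariance principle it tends to a rest point of lower energy, and the only one is $x_\Lambda$.

Finally, $\Omega$ stays between positive constants, so the solution exists for all cosmic time in the original frame. Its Hubble rate $H=\sqrt\Omega\,[\tilde H-\chi'/(\sqrt6\,\cM)]$ is bounded, and it is positive because $U>0$ (q.e.d.).

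\begin{quote}
{\bf Result IV.} {\it In the range \eqref{eq:range}, and at leading order in $1/|\xi|$, there is a solution that starts from de Sitter space at $H_I^2=x_Im^2/(12|\bxi|)$, expands for all time with bounded curvature, and ends in the dark energy vacuum. Up to a shift of time, it is the only solution that leaves $H_I$ towards lower curvature.}
\end{quote}

In units of $\sqrt{|\bxi|}/m$, the equations of motion depend only on $p$, $\ell$ and $\lambda$. The counting that led to \eqref{eq:f} therefore holds along the whole orbit.

For the action \eqref{eq:f}, $\Phi=2(f_R-Rf_{RR})+6f_{RR}\,z$, in agreement with \eqref{eq:Phi0}. Neglecting $\lambda$, the inflationary point and its exit rate are given by
\begin{equation}
\frac{q(x_I)}{x_I}=\frac1{N|\epsilon|}\,,\qquad
\gamma(\gamma+3)=\frac{4\left[-\ln(1-x_I)-x_I-x_I^2/2\right]}{x_I^2\left[\ell-\ln(1-x_I)\right]}\,.
\end{equation}
For instance, $m=10^{16}$ GeV, $N=100$ and $\bxi=-10^6$ give $N|\epsilon|\simeq11$, $x_I\simeq0.6$ and $H_I\simeq2\times10^{12}$ GeV. The inflationary scale is far below both $m$ and $\mpl/\sqrt N$.

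\section{Running vacuum in the current universe}\label{sec:today}

Result I also applies around the dark energy vacuum. For a mode $\delta H^2\propto a^\gamma$, conservation fixes the pressure to be $\delta P_{\rm phys}=-(1+\gamma/3)\,\delta\rp$. This is the equation of state of the conserved source that drives the mode. The tendency of the running vacuum to imitate the matter around it, noted in \cite{Review}, is thus a general property of the linear response. In addition, \eqref{eq:concave} shows that $\nu(z)$ is convex for $z>-s_0$, and \eqref{eq:Bern} shows that it is nonincreasing when $b\ge0$.

The size of the effect is another matter. For a scalar with $m^2\gg(1+|\bxi|)H^2$, Appendix~\ref{app:free} gives
\begin{equation}\label{eq:nu0}
\nu(0)=\frac{8\pi G_N}{3}\,\frac{d\rho_{\rm BD}}{dH^2}\simeq\frac{H^4}{10\pi\,m^2\mpl^2}\left(\bxi-\frac2{63}-360\,\bxi^3\right).
\end{equation}
The leading $z$-dependent correction is $-48\pi\alpha(m)\,z/\mpl^2$, with $z\sim H^2$. At the present expansion rate, both terms are utterly negligible for GUT fields, including those of Sec.~\ref{sec:model}.

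The values $\nu_{\rm eff}\sim10^{-4}$--$10^{-3}$ favored by the fits quoted in \cite{Review} therefore cannot come from the vacuum polarization of such fields. This does not bear on the RVM as a parametrization of the data. Nor does it exclude effects of a different origin, such as the inflationary fluctuations of a massless scalar, whose energy does scale roughly as $H^2$ \cite{GPP}.

\section{Discussion and outlook}\label{sec:discussion}

We have reformulated the running vacuum so that it depends neither on a choice of renormalization scale nor on the fields being free. Near de Sitter space, the running is governed by the single function \eqref{eq:Phi}. General covariance relates its value at the origin to the static vacuum energy, and unitarity controls the rest.

This gives the link between inflation and dark energy a precise form. Both are zeros of the same function $\cF(H^2)$, with opposite slopes. They share the same short-distance coefficient $b$. Requiring the present vacuum to be stable then gives the inflationary one a unique exit mode, in every theory that satisfies \eqref{eq:cond}. In particular, this decides the homogeneous stability question left open in \cite{GKNW}, for those flows that satisfy our assumptions. For the scalar field, Result IV provides the connecting trajectory asked for in \cite{GRS}, at leading order in $1/|\xi|$.

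The limits of these results should be kept in view.
\begin{itemize}
\item Assumptions (A)--(C) are standard, but they are not proved for interacting theories in four dimensions.
\item For a general theory we have established the linear dynamics. The complete nonlinear evolution is established only for the leading-order model of Sec.~\ref{sec:model}.
\item Result III does not guarantee a slow exit. If scale invariance is only weakly broken and $b=0$, then $z_*$ may lie beyond the range of the semiclassical approximation. Eq.~\eqref{eq:bounds} allows this to be tested in each model.
\item We have not studied tensor modes. They depend on the Weyl-squared coupling and are a serious constraint when $H_I\sim\mpl/\sqrt A$ \cite{Chesler,GKNN}. Reheating and the primordial spectra have not been computed either.
\item We do not obtain observable dynamical dark energy.
\end{itemize}

The natural next step is to carry the same analysis over to the spin-two spectral density. Together with the residue $1/\Phi'(z_*)$ of the exit mode, it should determine the primordial fluctuations of vacuum-driven inflation in terms of the correlators of the matter theory.

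\appendix
\numberwithin{equation}{section}

\section{Checks with free fields}\label{app:free}

On shell, the scalar field has $\Theta=(3\bxi\,\Box-m^2)\phi^2$, up to a c-number. Hence $d\varrho=(m^2-3\bxi s)^2\,d\varrho_{\phi^2}$. In the flat limit, or at large $s$, the two-particle phase space gives
\begin{equation}
d\varrho_{\rm scalar}=(m^2-3\bxi s)^2\,\frac{v\,ds}{8\pi^2}\,,\qquad
d\varrho_{\rm Dirac}=m^2s\,\frac{v^3\,ds}{8\pi^2}\,,\qquad v=\sqrt{1-\frac{4m^2}{s}}\,.
\end{equation}

For $\bxi\ne0$, we have $d\varpi\simeq3\bxi^2ds/(16\pi^2s)$ at large $s$. Then $b=-\infty$, and \eqref{eq:Phi} gives
\begin{equation}
\Phi(z)\simeq-6z\,\frac{\bxi^2}{32\pi^2}\ln z\qquad(z\to\infty)\,.
\end{equation}
This equals $6z\,\alpha(M)$ at $M^2\sim z$, with the running given in \eqref{eq:deltas}. It checks both the sign and the normalization of \eqref{eq:Phi}.

For $\bxi=0$, and for the Dirac field, $\int d\varpi$ converges. With $u=4m^2/s$, the flat limit gives
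\begin{equation}
\begin{split}
\int d\varpi_{\rm scalar}&=\frac1{768\pi^2}\int_0^1u\sqrt{1-u}\,du=\frac1{2880\pi^2}\,,\\
\int d\varpi_{\rm Dirac}&=\frac1{192\pi^2}\int_0^1(1-u)^{3/2}du=\frac6{2880\pi^2}\,.
\end{split}
\end{equation}
These are the coefficients of $\Box R$ in the corresponding trace anomalies, as the known flat-space sum rule requires \cite{Zee,Anselmi,Mottola}. By \eqref{eq:b}, they give the value of $\Phi_1$ used in \eqref{eq:count}.

Finally, let $y=m^2/H^2+12\bxi$. For large $y$, the asymptotic series of the digamma function yields
\begin{equation}\label{eq:psi}
\psi\left(\tfrac32+\varsigma\right)+\psi\left(\tfrac32-\varsigma\right)=\ln y+\frac2{3y}-\frac1{15y^2}-\frac8{315y^3}+{\cal O}(y^{-4})\,.
\end{equation}
We insert this in \eqref{eq:BD} and take two different limits. At fixed $\bxi$ and $H\ll m$, the terms of order $m^4$, $m^2H^2$ and $H^4$ cancel, leaving
\begin{equation}
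\rho_{\rm BD}=\frac{H^6}{80\pi^2m^2}\left(\bxi-\frac2{63}-360\,\bxi^3\right)+{\cal O}\left(\frac{H^8}{m^4}\right).
\end{equation}
This is the sixth adiabatic order of \cite{MPS2}, and it leads to \eqref{eq:nu0}. At fixed $x$ and $\bxi\to-\infty$, we have $y=(1-x)m^2/H^2\to\infty$ and
\begin{equation}
\rho_{\rm BD}=\frac{m^4}{64\pi^2}\left[q(x)+{\cal O}(\bxi^{-2})\right],
\end{equation}
which confirms \eqref{eq:Fx}.

\section{An interacting example in closed form}\label{app:cft}

Deform any conformal theory by $\zeta\int{\cal O}$, where ${\cal O}$ is a unit-normalized scalar primary of dimension $2<\Delta<4$, $\Delta\ne3$. On the sphere, $\langle{\cal O}(x){\cal O}(y)\rangle=d^{-2\Delta}$, where $d$ is the chordal distance. On harmonics of degree $L=\gamma$, this kernel has the eigenvalue \cite{GK}
\begin{equation}
k(\gamma)=\pi^2\,2^{4-2\Delta}H^{2\Delta-4}\,\frac{\Gamma(2-\Delta)}{\Gamma(\Delta)}\,\frac{\Gamma(\gamma+\Delta)}{\Gamma(\gamma+4-\Delta)}\,.
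\end{equation}
Power divergences have been absorbed in the local couplings.

In the metric $e^{2\sigma}g$, the effective action at order $\zeta^2$ and its trace are
\begin{equation}
\begin{split}
I^{(2)}&=-\frac{\zeta^2}{2}\int_x\int_y\frac{e^{(4-\Delta)[\sigma(x)+\sigma(y)]}}{d^{2\Delta}}\,,\\
E^{(2)}(x)&=\zeta^2(4-\Delta)\,e^{-\Delta\sigma(x)}\int_y\frac{e^{(4-\Delta)\sigma(y)}}{d^{2\Delta}}\,.
\end{split}
\end{equation}
Linearizing in $\sigma$, we find
\begin{equation}
\Pi^{(2)}=\zeta^2(4-\Delta)\left[(4-\Delta)\,k(\gamma)-\Delta\,k(0)\right].
\end{equation}
Since $k(1)/k(0)=\Delta/(4-\Delta)$, the Ward identity \eqref{eq:W1} holds. Adding the Einstein, anomaly and $R^2$ terms,
\begin{equation}\label{eq:PhiCFT}
\Phi(z)=\frac1{8\pi G}-\frac{AH^2}{4\pi^2}+bz+\frac{\zeta^2(4-\Delta)^2}{6}\,\frac{k(\gamma)-k(1)}{z-4H^2}\,,
\end{equation}
where $G$ is the coupling of the undeformed theory.

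At $z=0$, the last term equals $\zeta^2(4-\Delta)(\Delta-2)k(0)/(12H^2)$. This is one third of the $H^2$-derivative of $\cF^{(2)}=\zeta^2(4-\Delta)k(0)/4$, as \eqref{eq:Phi0} demands.

At large $z$, the last term of \eqref{eq:PhiCFT} is a positive multiple of $\Gamma(2-\Delta)\,z^{\Delta-3}$. For $2<\Delta<3$ it tends to zero from below. For $3<\Delta<4$ it grows to $+\infty$, and so produces the exit mode even when $b=0$. This reproduces the threshold $\Delta=3$ found in Sec.~\ref{sec:exit}.

\begin{thebibliography}{99}
\small
\bibitem{Zeldovich} Ya.~B.~Zeldovich, Sov.\ Phys.\ Usp.\ {\bf 11} (1968) 381.
\bibitem{Weinberg} S.~Weinberg, Rev.\ Mod.\ Phys.\ {\bf 61} (1989) 1.
\bibitem{Lima} J.~A.~S.~Lima, S.~Basilakos and J.~Sol\`a, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 431} (2013) 923.
\bibitem{MPS1} C.~Moreno-Pulido and J.~Sol\`a Peracaula, arXiv:2005.03164.
\bibitem{MPS2} C.~Moreno-Pulido and J.~Sol\`a Peracaula, arXiv:2201.05827.
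\bibitem{MPS3} C.~Moreno-Pulido, J.~Sol\`a Peracaula and S.~Cheraghchi, arXiv:2301.05205.
\bibitem{H4} J.~Sol\`a Peracaula, C.~Moreno-Pulido and A.~Gonz\'alez-Fuentes, arXiv:2503.01041.
\bibitem{dS} J.~Sol\`a Peracaula, A.~Gonz\'alez-Fuentes and C.~Moreno-Pulido, arXiv:2601.05218.
\bibitem{Review} J.~Sol\`a Peracaula, {\it Running Vacuum in the expanding Universe: a unified QFT paradigm for Inflation and Dark Energy}, arXiv:2606.05352.
\bibitem{Starobinsky} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91} (1980) 99.
\bibitem{Vilenkin} A.~Vilenkin, Phys.\ Rev.\ D {\bf 32} (1985) 2511.
\bibitem{HHR} S.~W.~Hawking, T.~Hertog and H.~S.~Reall, Phys.\ Rev.\ D {\bf 63} (2001) 083504.
\bibitem{AMM} P.~R.~Anderson, C.~Molina-Par\'is and E.~Mottola, arXiv:0907.0823.
\bibitem{Froeb} M.~B.~Fr\"ob, D.~B.~Papadopoulos, A.~Roura and E.~Verdaguer, arXiv:1301.5261.
\bibitem{Chesler} P.~M.~Chesler and A.~Loeb, arXiv:2003.05501.
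\bibitem{GKNN} J.~K.~Ghosh, E.~Kiritsis, F.~Nitti and V.~Nourry, arXiv:2303.11091.
\bibitem{Tempered} I.~L.~Shapiro and J.~Sol\`a, arXiv:hep-ph/0104182.
\bibitem{PRV} G.~P\'erez-Nadal, A.~Roura and E.~Verdaguer, arXiv:0712.2282; arXiv:0806.2634.
\bibitem{GRS} H.~Gottschalk, N.~Rothe and D.~Siemssen, arXiv:2206.07774.
\bibitem{GKNW} J.~K.~Ghosh, E.~Kiritsis, F.~Nitti and L.~T.~Witkowski, arXiv:2003.09435.
\bibitem{Adler} S.~L.~Adler, Rev.\ Mod.\ Phys.\ {\bf 54} (1982) 729.
\bibitem{Zee} A.~Zee, Phys.\ Lett.\ B {\bf 109} (1982) 183.
\bibitem{Anselmi} D.~Anselmi, Annals Phys.\ {\bf 276} (1999) 361.
\bibitem{Mottola} E.~Mottola, arXiv:2607.18180.
\bibitem{Horowitz} G.~T.~Horowitz, Phys.\ Rev.\ D {\bf 21} (1980) 1445; J.~B.~Hartle and G.~T.~Horowitz, Phys.\ Rev.\ D {\bf 24} (1981) 257.
\bibitem{AMMflat} P.~R.~Anderson, C.~Molina-Par\'is and E.~Mottola, Phys.\ Rev.\ D {\bf 67} (2003) 024026.
\bibitem{ForteLatorre} S.~Forte and J.~I.~Latorre, Nucl.\ Phys.\ B {\bf 535} (1998) 709.
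\bibitem{OsbornShore} H.~Osborn and G.~M.~Shore, Nucl.\ Phys.\ B {\bf 571} (2000) 287.
\bibitem{Loparco} M.~Loparco, SciPost Phys.\ {\bf 17} (2024) 079.
\bibitem{Gorbar} E.~V.~Gorbar and I.~L.~Shapiro, JHEP {\bf 02} (2003) 021.
\bibitem{Foot} R.~Foot, A.~Kobakhidze, K.~L.~McDonald and R.~R.~Volkas, Phys.\ Lett.\ B {\bf 664} (2008) 199.
\bibitem{BD} T.~S.~Bunch and P.~C.~W.~Davies, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 360} (1978) 117.
\bibitem{BrosMoschella} J.~Bros and U.~Moschella, Rev.\ Math.\ Phys.\ {\bf 8} (1996) 327.
\bibitem{HollandsKL} S.~Hollands, arXiv:1105.1996.
\bibitem{LPVS} M.~Loparco, J.~Penedones, K.~Salehi Vaziri and Z.~Sun, arXiv:2306.00090.
\bibitem{MM} D.~Marolf and I.~A.~Morrison, Phys.\ Rev.\ D {\bf 84} (2011) 044040.
\bibitem{HollandsNH} S.~Hollands, Commun.\ Math.\ Phys.\ {\bf 319} (2013) 1.
\bibitem{HMM} A.~Higuchi, D.~Marolf and I.~A.~Morrison, Phys.\ Rev.\ D {\bf 83} (2011) 084029.
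\bibitem{MSS} V.~M\"uller, H.-J.~Schmidt and A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 202} (1988) 198.
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek, {\it Bernstein Functions}, 2nd ed.\ (De Gruyter, 2012).
\bibitem{HM} D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05} (2008) 012.
\bibitem{HLMPR} D.~M.~Hofman, D.~Li, D.~Meltzer, D.~Poland and F.~Rejon-Barrera, JHEP {\bf 06} (2016) 111.
\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15} (1977) 2752.
\bibitem{ParkerToms} L.~Parker and D.~J.~Toms, Phys.\ Rev.\ D {\bf 31} (1985) 953.
\bibitem{JackParker} I.~Jack and L.~Parker, Phys.\ Rev.\ D {\bf 31} (1985) 2439.
\bibitem{ParkerRaval} L.~Parker and A.~Raval, Phys.\ Rev.\ D {\bf 60} (1999) 063512.
\bibitem{CalmetKuntz} X.~Calmet and I.~Kuntz, arXiv:1605.02236.
\bibitem{fR} A.~De Felice and S.~Tsujikawa, Living Rev.\ Rel.\ {\bf 13} (2010) 3.
\bibitem{GPP} D.~Glavan, T.~Prokopec and V.~Prymidis, Phys.\ Rev.\ D {\bf 89} (2014) 024024.
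\bibitem{GK} S.~S.~Gubser and I.~R.~Klebanov, Nucl.\ Phys.\ B {\bf 656} (2003) 23.
\end{thebibliography}

\end{document}
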